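\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{delima}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ha}{\mathscr{H}}
\newcommand{\har}{\ha^n\times\R}
\newcommand{\Cext}{\mathscr{C}_{\rm ext}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a Hadamard--Stoker theorem]
{A Short Proof of the Hadamard--Stoker Theorem in Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ha^n$ be a Hadamard manifold. R.~F.~de Lima proved that, for $n\ge3$, a complete connected hypersurface of $\har$ with positive definite second fundamental form is properly embedded, bounds a convex set, and is homeomorphic to $\s^n$ or $\R^n$, provided its height function has a critical point. We give an elementary proof of his theorem, including its assertions on geodesic graphs and on rigidity. We show directly that the hypersurface is either the graph of a convex function or the union of a convex graph and a concave one. The argument uses neither Morse theory nor any earlier theorem of Hadamard type. It also shows that the critical point is not needed for embeddedness, convexity, topological type, or rigidity, and that the first three hold for $n=2$ as well.
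\end{abstract}

\maketitle

\section{Introduction}

By the theorems of J.~Hadamard \cite{hadamard} and J.~Stoker \cite{stoker}, positive curvature forces a complete connected surface immersed in $\R^3$ to be the boundary of a convex set. Higher dimensional versions are due, among others, to J.~van Heijenoort \cite{heijenoort} and to M.~do Carmo and E.~Lima \cite{docarmo-lima}. S.~Alexander \cite{alexander} obtained the same conclusion for compact hypersurfaces with positive semi-definite second fundamental form in any Hadamard manifold of dimension at least three. Compactness cannot be relaxed to completeness there, even in hyperbolic space. See \cite{survey} for a survey, and \cite{ghomi} for recent work on the compact case.

Products with a line behave better. J.~Espinar, J.~G\'alvez and H.~Rosenberg \cite{egr} proved a Hadamard--Stoker theorem for complete surfaces of $\h^2\times\R$. It was extended to Killing submersions over surfaces of strictly negative curvature in \cite{espinar-oliveira}, and to $\h^n\times\R$ by I.~Oliveira and P.~Schweitzer \cite{oliveira-schweitzer}, who asked about $\har$ for an arbitrary Hadamard manifold $\ha^n$. R.~F.~de Lima answered with the following result. (The terminology is recalled in Section~\ref{sec-prelim}.)

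\begin{delima}[de Lima {\cite[Theorem 1]{delima}}]
Suppose that $n\ge3$, and that $f:M^n\to\har$ is a complete, connected, oriented hypersurface whose second fundamental form is positive definite and whose height function has a critical point. Then $f$ properly embeds $M$ as the boundary of a convex set. Either $M$ is homeomorphic to $\s^n$, or it is homeomorphic to $\R^n$ and $f(M)$ is an unbounded geodesic graph over an open subset of a horizontal section. If $\ha^n=\h^n$, then $f$ is rigid in $\Cext(f)$.
\end{delima}

His proof follows the horizontal sections of $f$ by Morse theory, starting from the critical point. It embeds each section by Alexander's theorem, which is why $n\ge3$ is required, and it derives convexity from a theorem of R.~Bishop \cite{bishop}. Rigidity comes from B.~Daniel's fundamental theorem \cite{daniel}.

We give a proof that needs none of these results. Its tools are convex functions of one variable, the Arzel\`a--Ascoli theorem, basic facts about geodesics in Hadamard manifolds and, for rigidity, the Gauss equation and uniqueness for ordinary differential equations. It yields the following statement, which contains de Lima's.

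\begin{theorem}\label{th-main}
Let $f:M^n\to\har$, $n\ge2$, be a complete, connected, oriented hypersurface whose second fundamental form is positive definite. Then:
\begin{itemize}
\item[\rm a)] $f$ is a proper embedding, and $M$ is homeomorphic to $\s^n$ or to $\R^n$.
\item[\rm b)] $f(M)$ is the boundary of an open convex subset of $\har$.
\item[\rm c)] If $M$ is noncompact and the height function has a critical point, then the height function is unbounded, and $f(M)$ is a geodesic graph over an open subset of a horizontal section.
\item[\rm d)] If $n\ge3$ and $\ha^n=\h^n$, then $f$ is rigid in $\Cext(f)$.
\end{itemize}
\end{theorem}

The idea is to project $M$ to $\ha^n$ instead of slicing it. Each component of the set where the tangent space is not vertical is a convex or a concave graph over a convex domain. If a convex graph and a concave one are adjacent, then the set $\Delta\subset\ha^n$ over which the first lies below the second is convex, and has connected boundary. The two graphs join smoothly over an open and closed part of $\partial\Delta$, hence over all of it, and so they make up the whole hypersurface.

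Several ingredients have precedents. Separating cases according to whether there is a vertical tangent space is done in \cite{egr,oliveira-schweitzer}. When there is none, \cite[Section 3]{oliveira-schweitzer} takes limits of convex arcs lying over geodesics, as we do in Lemma~\ref{lem-graph}. The rest of those proofs depends on foliations by totally geodesic vertical hyperplanes, which a general $\har$ lacks when $n\ge3$. The continuity argument in Lemma~\ref{lem-graph} is of Tietze--Nakajima type (cf.\ \cite{bjorndahl-karshon}). The use of asymptotic rays for (c) comes from \cite{delima}, where it builds on \cite{heijenoort,docarmo-lima}. In (d), we compare shape operators by the classical Beez--Killing argument, and angle functions as in \cite{delima}. We then replace the global part of that proof by an argument at a single point. We do not address the results of \cite{delima} on $\s^n\times\R$ and on warped products.

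Section~\ref{sec-prelim} fixes notation and lists the standard facts we use. Section~\ref{sec-proof} contains three lemmas and the proof of Theorem~\ref{th-main}.

\section{Preliminaries}\label{sec-prelim}

Manifolds are smooth, and a bar denotes closure. In a Hadamard manifold $Y^m$, normal coordinates are global, two points are joined by a unique geodesic segment which varies continuously with them, and balls are convex. A nonempty open convex set is star-shaped in normal coordinates, hence homeomorphic to $\R^m$. We call a nonempty open set $\Omega\subset Y$ \emph{strictly convex} if every segment joining two distinct points of $\overline\Omega$ lies in $\Omega$, except possibly for its endpoints. A function is strictly convex if it is so along each nonconstant geodesic.

\subsection{Hypersurfaces in product spaces}
The product $\har$ is a Hadamard manifold. Its geodesics are the curves whose first component is a geodesic and whose second component $t$, the \emph{height}, is affine. The sets $\ha_t=\ha^n\times\{t\}$ are its \emph{horizontal sections}.

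A hypersurface is an isometric immersion $f:M^n\to\har$. When $M$ is oriented, we denote by $N$ the unit normal and by $A$ the shape operator, so that the second fundamental form is $\langle AX,Y\rangle=\langle\widetilde\nabla_XY,N\rangle$. We write
\[
f=(F,\xi),\qquad F:M\to\ha^n,\quad \xi:M\to\R,\qquad \Theta=\langle N,\partial_t\rangle,
\]
and call $\xi$ the \emph{height function} and $\Theta$ the \emph{angle function}. The map $F$ is a local diffeomorphism wherever $\Theta\ne0$. Since $\partial_t$ is parallel,
\begin{equation}\label{eq-basic}
\partial_t=f_*\grad\xi+\Theta N,\qquad \|\grad\xi\|^2=1-\Theta^2,\qquad \grad\Theta=-A\grad\xi .
\end{equation}
The reflection $t\mapsto-t$, applied to both $f$ and $N$, preserves $A$ and changes the signs of $\xi$ and $\Theta$.

Let $K$ and $\widetilde K$ be the sectional curvatures of $M$ and of the ambient space. By the Gauss equation, the \emph{extrinsic curvature} $K-\widetilde K$ is given on orthonormal pairs by
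\begin{equation}\label{eq-gauss}
(K-\widetilde K)(X,Y)=\langle AX,X\rangle\langle AY,Y\rangle-\langle AX,Y\rangle^2 .
\end{equation}
The class $\Cext(f)$ consists of the isometric immersions $g:M\to\har$ with the same extrinsic curvature as $f$. One says that $f$ is \emph{rigid in} $\Cext(f)$ if each such $g$ equals $\Phi\circ f$ for some ambient isometry $\Phi$. In $\h^n\times\R$ one has, for orthonormal $X,Y\in TM$,
\begin{equation}\label{eq-ambient}
\widetilde K(X,Y)=-1+\langle X,\grad\xi\rangle^2+\langle Y,\grad\xi\rangle^2 .
\end{equation}

\subsection{Asymptotic rays}\label{subsec-rays}
Two unit speed geodesic rays of a Hadamard manifold $Y$ are \emph{asymptotic} if the distance between their points of equal parameter is bounded. Fix a ray $\gamma$. For each $p\in Y$, there is exactly one unit speed geodesic $\sigma_p:\R\to Y$ with $\sigma_p(0)=p$ whose forward half is asymptotic to $\gamma$. That half is the limit of the segments from $p$ to $\gamma(s)$ as $s\to\infty$, and $\sigma_p(s)$ is continuous in $(p,s)$ (see \cite[Section 9]{bishop-oneill}). By uniqueness, $\sigma_{\sigma_p(s)}(r)=\sigma_p(s+r)$, so these geodesics partition $Y$.

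\begin{definition}[\cite{delima}]
A set $\mathcal G\subset\har$ is a \emph{geodesic graph} over $U\subset\ha_t$ if there are pairwise asymptotic rays, one issuing from each point of $U$, such that each ray meets $\mathcal G$ exactly once and the resulting map $U\to\mathcal G$ is bijective.
\end{definition}

\section{Results on Hypersurfaces in $\har$}\label{sec-proof}

Throughout this section, $f$ is as in Theorem~\ref{th-main}. Lemma~\ref{lem-fold} says that $F$ has an ordinary fold at each zero of $\Theta$, and Lemma~\ref{lem-graph} describes $f$ away from these zeros. Lemma~\ref{lem-convex} concerns convex sets. We apply it in $\ha^n$ to glue two graphs, and again in $\har$ to prove (c).

\begin{lemma}\label{lem-fold}
Each point $y\in M$ with $\Theta(y)=0$ has an open neighborhood $V$ with the following properties, where $V_+$, $V_0$, $V_-$ are the parts of $V$ on which $\Theta$ is positive, zero, and negative.
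\begin{itemize}
\item[\rm i)] $V_+$ and $V_-$ are connected, and $V_0$ lies in the closure of each.
\item[\rm ii)] Each nonempty fiber of $F|_V$ consists either of one point of $V_0$, or of one point of $V_+$ and one higher point of $V_-$.
\item[\rm iii)] $F(y)$ is not an interior point of any geodesic segment contained in $F(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\xi(y)=0$. Take normal coordinates $(z,w)\in\R^{n-1}\times\R$ of $\ha^n$ centered at $F(y)$, with $\partial_w=N(y)$ at the origin. Then $(z,w,t)$ are normal coordinates of $\har$, and near $y$ the hypersurface is a graph $w=h(z,t)$. At the origin, $h$ and $dh$ vanish, and the Hessian of $h$ is the second fundamental form. So $h$ has positive definite Hessian on a small closed ball, and is positive there except at the origin. For small $\varepsilon>0$, the subset $V=\{h<\varepsilon\}$ of this ball is open and convex in the coordinates $(z,t)$, and $h=\varepsilon$ on its boundary.

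We have $F(z,t)=(z,h(z,t))$. Also, $\Theta$ has the sign of $-\partial h/\partial t$, because $N$ is a positive multiple of the gradient of $w-h$. On each segment $V\cap\{z={\rm const}\}$, the function $h$ decreases from $\varepsilon$ to its only critical point, and then increases back to $\varepsilon$. This gives (ii) and the second half of (i). The open sets $V_\pm$ project onto a convex set of values of $z$, with intervals as fibers, so they are connected. Finally, $F(V)\subset\{w>0\}\cup\{0\}$, and geodesics through the origin are straight lines in our coordinates. This gives (iii).
\end{proof}

It follows that \emph{the fibers of $F$ are discrete}, and that, for any continuous curve $c:[0,1]\to M$,
\begin{equation}\label{eq-nofold}
F\circ c\ \text{ is a nonconstant geodesic}\quad\Longrightarrow\quad \Theta(c(s))\ne0\ \text{ for } 0<s<1 .
\end{equation}

\begin{lemma}\label{lem-graph}
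Let $\Sigma$ be a connected component of $\{\Theta>0\}$. Then $F$ maps $\Sigma$ diffeomorphically onto an open convex set $D\subset\ha^n$. If $a:D\to\Sigma$ is the inverse map, then $u=\xi\circ a$ is strictly convex, and
\begin{equation}\label{eq-estimate}
\dist_M(a(p),a(q))\le\frac{3\dist(p,q)}{\Theta(a(p))}+u(q)-u(p)\qquad\text{for all } p,q\in D.
\end{equation}
\end{lemma}

\begin{proof}
Call a curve $c:[0,1]\to\Sigma$ an \emph{arc} if $F\circ c$ is a geodesic, possibly constant. Let $\ell$ be the speed of this geodesic, and put $h=\xi\circ c$. The acceleration of $f\circ c$ is $h''\partial_t$, so
\[
\Theta\,h''=\langle Ac',c'\rangle .
\]
Hence $h$ is convex, and strictly so if $\ell>0$. Next, $\|c'\|^2=\ell^2+(h')^2$, and $(h')^2\le(1-\Theta^2)\|c'\|^2$ by \eqref{eq-basic}. Thus $\|c'\|\le\ell/\Theta$. Since $h'$ is monotone, the speed of $c$ is largest at an endpoint, and therefore
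\begin{equation}\label{eq-speed}
\|c'\|\le \frac{\ell}{\min\{\Theta(c(0)),\Theta(c(1))\}}\qquad\text{on } [0,1].
\end{equation}

Fix $x\in\Sigma$, and let $E\ni x$ be the set of endpoints of arcs that start at $x$. This set is open, because $F|_\Sigma$ is a local diffeomorphism and geodesics vary continuously with their endpoints. To see that $E$ is closed in $\Sigma$, take arcs $c_k$ from $x$ to points $y_k\to y\in\Sigma$. By \eqref{eq-speed}, they are uniformly Lipschitz. As $M$ is complete, a subsequence converges uniformly to a curve $c$ in $\overline\Sigma$ from $x$ to $y$, and $F\circ c$ is a geodesic. If this geodesic is constant, so is $c$, since fibers are discrete. Otherwise, $\Theta\circ c$ has no zeros, by \eqref{eq-nofold}. In both cases $c$ lies in $\Sigma$, so $y\in E$.

Thus any two points of $\Sigma$ are joined by an arc. Consequently, $D=F(\Sigma)$ is convex. An arc joining two points of one fiber lies over a constant geodesic, so $F|_\Sigma$ is injective. The strict convexity of $u$ is that of the functions $h$.

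Finally, on the arc from $a(p)$ to $a(q)$ we have $h'\ge h'(0)\ge-\ell/\Theta(a(p))$. Hence $\|c'\|\le\ell+|h'|\le 3\ell/\Theta(a(p))+h'$, and integration gives \eqref{eq-estimate}.
\end{proof}

By reflection, each component of $\{\Theta<0\}$ is the graph of a strictly concave function $v$ on an open convex set. It satisfies \eqref{eq-estimate} with $|\Theta|$ in place of $\Theta$ and $-v$ in place of $u$.

\begin{lemma}\label{lem-convex}
Let $\Omega$ be a strictly convex open subset of a Hadamard manifold $Y^m$, $m\ge2$, which contains no complete geodesic.
\begin{itemize}
\item[\rm i)] If $\Omega$ is bounded, then the pair $(\overline\Omega,\partial\Omega)$ is homeomorphic to a closed $m$-ball and its boundary.
\item[\rm ii)] If $\Omega$ is unbounded, then, for a suitable ray $\gamma$, the map $(p,s)\mapsto\sigma_p(s)$ is a homeomorphism from $\partial\Omega\times[0,\infty)$ onto $\overline\Omega$.
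\end{itemize}
In both cases, $\partial\Omega$ is connected.
\end{lemma}

\begin{proof}
Fix $o\in\Omega$. If $\Omega$ is bounded, each ray from $o$ lies in $\Omega$ before some time $\tau>0$, and outside $\overline\Omega$ after it. Both conditions are open, so $\tau$ depends continuously on the ray. Radial rescaling gives (i).

If $\Omega$ is unbounded, the segments from $o$ to a divergent sequence in $\Omega$ subconverge to a ray $\gamma\subset\overline\Omega$. For $p\in\overline\Omega$, the forward half of $\sigma_p$ is a limit of segments in $\overline\Omega$, so it lies in $\overline\Omega$. The whole of $\sigma_p$ does not, since it would then lie in $\Omega$. Hence there is $\tau(p)\ge0$ such that $\sigma_p(s)$ lies in $\Omega$ for $s>-\tau(p)$, and outside $\overline\Omega$ for $s<-\tau(p)$. As before, $\tau$ is continuous. The map in (ii) therefore has the continuous inverse $p\mapsto(\sigma_p(-\tau(p)),\tau(p))$.

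The last assertion follows because $\s^{m-1}$ and $\overline\Omega$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We begin with (a) and (b).

\medskip\noindent
\emph{Case 1: $\Theta$ has no zeros.} After a reflection, Lemma~\ref{lem-graph} applies to $\Sigma=M$. So $f$ embeds $M$ as the graph of $u$, and $M\cong D\cong\R^n$. By \eqref{eq-estimate} and completeness, a subset of $M$ on which $F$ is bounded and $\xi$ is bounded above is relatively compact. Hence $f$ is proper, and the open set
\[
\Omega=\{(p,t)\,;\ p\in D,\ t>u(p)\}
\]
has boundary $f(M)$.

\medskip\noindent
\emph{Case 2: $\Theta$ has a zero.} By Lemma~\ref{lem-fold}, there are components $\Sigma_+$ of $\{\Theta>0\}$ and $\Sigma_-$ of $\{\Theta<0\}$ such that $\Gamma=\overline{\Sigma_+}\cap\overline{\Sigma_-}$ is nonempty. Let $a:D_+\to\Sigma_+$ and $b:D_-\to\Sigma_-$ be the inverses of $F$ given by Lemma~\ref{lem-graph}. Put $u=\xi\circ a$, $v=\xi\circ b$, and
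\[
\Delta=\{p\in D_+\cap D_-\,;\ u(p)<v(p)\}.
\]
This set is open and convex, since $v-u$ is concave. For every $y\in\Gamma$ we have $\Theta(y)=0$, and the neighborhood $V$ of Lemma~\ref{lem-fold} satisfies
\begin{equation}\label{eq-V}
V_+\subset\Sigma_+,\qquad V_-\subset\Sigma_-,\qquad F(V_+)=F(V_-)\subset\Delta .
\end{equation}
In particular, $\Delta\neq\emptyset$.

\smallskip
\emph{The maps $a$ and $b$ extend continuously from $\Delta$ to $\overline\Delta$.} Fix $p\in\Delta$. Adding the estimates \eqref{eq-estimate} for $a$ and for $b$, we find a constant $C$ such that
\[
\dist_M(a(p),a(q))+\dist_M(b(p),b(q))\le C\dist(p,q)+v(p)-u(p)
\]
for all $q\in\Delta$. Now let $B_r$ be the ball of radius $r$ about a point $q\in\overline\Delta$. The sets $\overline{a(\Delta\cap B_r)}$, $r>0$, are nested. They are compact by the last inequality, and connected because $\Delta\cap B_r$ is convex. So their intersection is a nonempty connected subset of the discrete set $F^{-1}(q)$, that is, a point. Hence $a|_\Delta$ has a limit at $q$, and the same holds for $b$. We keep the names $a,b,u,v$ for the extensions. On $\overline\Delta$, we have $F\circ a=F\circ b={\rm id}$ and $u\le v$.

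\smallskip
\emph{The boundary of $\Delta$ is connected.} Let $\gamma$ be the segment joining two distinct points of $\overline\Delta$. By \eqref{eq-nofold}, applied to $a\circ\gamma$ and $b\circ\gamma$, the interior of $\gamma$ lies in $D_+\cap D_-$. There $v-u$ is strictly concave and nonnegative, hence positive. So $\Delta$ is strictly convex. It contains no complete geodesic, since no positive function on $\R$ is strictly concave. Thus Lemma~\ref{lem-convex} applies to $\Delta$.

\smallskip
\emph{The maps $a$ and $b$ agree on $\partial\Delta$.} Consider the closed set
\[
S=\{p\in\partial\Delta\,;\ a(p)=b(p)\}.
\]
Let $y\in\Gamma$ and $V$ be as in \eqref{eq-V}. Then $a\circ F$ is the identity on $V_+$, and $b\circ F$ is the identity on $V_-$. By continuity, both are the identity on $V_0$. As $a$ and $b$ differ at every point of $\Delta$, we get
\begin{equation}\label{eq-V0}
F(V_0)\subset S\qquad\text{and}\qquad V\subset a(\overline\Delta)\cup b(\overline\Delta).
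\end{equation}
In particular, $S\ne\emptyset$. Given $p\in S$, apply this to $y=a(p)=b(p)\in\Gamma$. If $q\in\partial\Delta$ is close to $p$, then $a(q)\in V$. Since $F(a(q))=q\notin\Delta$, \eqref{eq-V} forces $a(q)\in V_0$, and so $q\in S$. Therefore $S$ is open in $\partial\Delta$, and $S=\partial\Delta$.

\smallskip
\emph{The two graphs make up $M$.} Being continuous sections of $F$ over a closed set, $a$ and $b$ are homeomorphisms of $\overline\Delta$ onto closed subsets of $M$. The union of these subsets is also open. Indeed, $a(\Delta)$ and $b(\Delta)$ are open, and the remaining points lie in $\Gamma$, where \eqref{eq-V0} applies. Hence
\[
M=a(\overline\Delta)\cup b(\overline\Delta).
\]
Since $u<v$ on $\Delta$ and $a=b$ on $\partial\Delta$, it follows that $f$ is a proper embedding onto the boundary of
\[
\Omega=\{(p,t)\,;\ p\in\Delta,\ u(p)<t<v(p)\}.
\]
It also follows that $M$ consists of two copies of $\overline\Delta$ glued along $\partial\Delta$. By Lemma~\ref{lem-convex}, $M\cong\s^n$ if $\Delta$ is bounded, and otherwise
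\[
M\cong\partial\Delta\times\R\cong\partial\Delta\times(0,\infty)\cong\Delta\cong\R^n .
\]

\medskip
In both cases, $\Omega$ is strictly convex. For vertical segments this is clear. Any other segment with endpoints in $\overline\Omega$ is the graph of an affine function over a geodesic whose interior lies in $D$ (Case 1) or $\Delta$ (Case 2). Between its endpoints, it lies strictly above the strictly convex function $u$ and, in Case 2, strictly below the strictly concave function $v$. This proves (a) and (b).

\medskip\noindent
\emph{Proof of} (c). The set $\Omega$ contains no vertical line. It contains no other complete geodesic either, because a strictly convex function on $\R$ cannot lie below an affine one. Since $f$ is proper and $M$ is noncompact, $\Omega$ is unbounded. So Lemma~\ref{lem-convex}(ii) applies to it.

Let $x_0$ be a critical point of $\xi$, and set $t_0=\xi(x_0)$. After a reflection, we may assume $\Theta(x_0)=1$. Then $F(x_0)$ is a critical point of the convex function $u$, hence a minimum, and $\Omega\subset\{t>t_0\}$.

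Along each geodesic $\sigma_p$ the height is affine. Its slope does not depend on $p$, since these geodesics are asymptotic. The slope is positive, because $\sigma_{f(x_0)}$ enters $\Omega$. So each $\sigma_p$ crosses $\ha_{t_0}$ exactly once. The set
\[
U=\{q\in\ha_{t_0}\,;\ \sigma_q\ \text{meets}\ \Omega\}
\]
is open in $\ha_{t_0}$. By Lemma~\ref{lem-convex}(ii), for each $q\in U$ the geodesic $\sigma_q$ meets $f(M)=\partial\Omega$ exactly once, and every point of $f(M)$ arises from exactly one $q$. The parameter of the intersection point is nonnegative, since $\xi\ge t_0$. Thus $f(M)$ is a geodesic graph over $U$.

Finally, for $t>t_0$, the section $\ha_t$ meets $\Omega$ at a point of $\sigma_{f(x_0)}$. It is not contained in $\Omega$, as it contains complete geodesics. So it meets $f(M)$, and $\xi$ is unbounded.

\medskip\noindent
\emph{Proof of} (d). Let $g\in\Cext(f)$, with unit normal $N_g$. The right side of \eqref{eq-gauss} is the same for $A_f$ and $A_g$ on orthonormal pairs, hence on all pairs. At a given point, take a basis which is orthonormal for the form $\langle A_f\,\cdot,\cdot\rangle$ and in which $\langle A_g\,\cdot,\cdot\rangle$ is diagonal, with entries $\mu_i$. Then $\mu_i\mu_j=1$ for $i\ne j$. As $n\ge3$, the $\mu_i$ all equal $1$ or all equal $-1$. The sign is constant on $M$, so we may choose $N_g$ with $A_g=A_f=:A$.

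The ambient curvature $\widetilde K$ of a plane tangent to $M$ is also the same for $f$ and $g$. By \eqref{eq-ambient} and \eqref{eq-basic}, its maximum over the planes at a point is $-\Theta^2$. Hence $\Theta_f^2=\Theta_g^2$. Differentiating, and using \eqref{eq-basic} and the invertibility of $A$, we get
\[
\Theta_f\grad\xi_f=\Theta_g\grad\xi_g .
\]
By Lemma~\ref{lem-fold}, there is a point $x_0$ with $\Theta_f(x_0)\ne0$, and at this point we have $(\grad\xi_g,\Theta_g)=\pm(\grad\xi_f,\Theta_f)$. Consider the linear isometry that sends $f_*X$ to $g_*X$ for $X\in T_{x_0}M$, and $N_f(x_0)$ to $N_g(x_0)$. By \eqref{eq-basic}, it sends $\partial_t$ to $\pm\partial_t$. So it is the differential of an isometry $\Phi$ of $\h^n\times\R$ with $\Phi(f(x_0))=g(x_0)$.

Let $c$ be a curve in $M$ starting at $x_0$, with a parallel orthonormal frame $e_1,\dots,e_n$. The curve $\beta=g\circ c$ and the fields $E_i=g_*e_i$ and $N=N_g$ solve
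\[
\beta'=\sum_i\langle c',e_i\rangle E_i,\qquad
\widetilde\nabla_{\beta'}E_i=\langle Ac',e_i\rangle N,\qquad
\widetilde\nabla_{\beta'}N=-\sum_i\langle Ac',e_i\rangle E_i .
\]
The corresponding objects for $\Phi\circ f$ solve the same system of ordinary differential equations, with the same initial values. Hence $g\circ c=\Phi\circ f\circ c$. Since $M$ is connected, $g=\Phi\circ f$.
\end{proof}

\begin{remark}
The critical point cannot be omitted from (c). On the paraboloid $x_1=x_2^2+\dots+x_n^2+t^2$ of $\R^n\times\R$, the height is unbounded in both directions, whereas a family of parallel rays issuing from a horizontal section stays in one of the closed half-spaces bounded by that section.
\end{remark}

\begin{remark}
In the proof of (a) and (b), the hypothesis $n\ge2$ enters only through the connectedness of $\partial\Delta$. For $n=1$, this boundary can consist of two points, and the two graphs may join over one of them and cross over the other. This is what happens for a locally convex plane curve with a loop.
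\end{remark}

\begin{thebibliography}{99}

\bibitem{alexander} S. Alexander, \emph{Locally convex hypersurfaces of negatively curved spaces}, Proc. Amer. Math. Soc. \textbf{64} (1977), 321--325.

\bibitem{bishop} R. L. Bishop, \emph{Infinitesimal convexity implies local convexity}, Indiana Univ. Math. J. \textbf{24} (1974/75), 169--172.

\bibitem{bishop-oneill} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{bjorndahl-karshon} C. Bjorndahl and Y. Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, arXiv:math/0701745.

\bibitem{docarmo-lima} M. do Carmo and E. Lima, \emph{Immersions of manifolds with non-negative sectional curvatures}, Bol. Soc. Brasil. Mat. \textbf{2} (1971), 9--22.

\bibitem{daniel} B. Daniel, \emph{Isometric immersions into $\s^n\times\R$ and $\h^n\times\R$ and applications to minimal surfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6255--6282.

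\bibitem{egr} J. M. Espinar, J. A. G\'alvez and H. Rosenberg, \emph{Complete surfaces with positive extrinsic curvature in product spaces}, Comment. Math. Helv. \textbf{84} (2009), 351--386.

\bibitem{espinar-oliveira} J. M. Espinar and I. S. de Oliveira, \emph{Locally convex surfaces immersed in a Killing submersion}, arXiv:1002.1329.

\bibitem{ghomi} M. Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, arXiv:2612.11645.

\bibitem{hadamard} J. Hadamard, \emph{Sur certaines propri\'et\'es des trajectoires en dynamique}, J. Math. Pures Appl. \textbf{3} (1897), 331--387.

\bibitem{heijenoort} J. van Heijenoort, \emph{On locally convex manifolds}, Comm. Pure Appl. Math. \textbf{5} (1952), 223--242.

\bibitem{delima} R. F. de Lima, \emph{Embeddedness, convexity, and rigidity of hypersurfaces in product spaces}, arXiv:1806.01509.

\bibitem{survey} R. F. de Lima, \emph{A survey on convex hypersurfaces of Riemannian manifolds}, arXiv:2302.00809.

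\bibitem{oliveira-schweitzer} I. S. de Oliveira and P. A. Schweitzer, \emph{Locally convex hypersurfaces immersed in $\h^n\times\R$}, arXiv:1205.0470.

\bibitem{stoker} J. J. Stoker, \emph{\"Uber die Gestalt der positiv gekr\"ummten offenen Fl\"achen im dreidimensionalen Raume}, Compositio Math. \textbf{3} (1936), 55--88.

\end{thebibliography}

\end{document}
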